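\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\loc}{\mathrm{loc}}

\title{Uniqueness for $H^2$ Schr\"odinger maps\\ from the $L^2$ distance alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shimizu proved that Schr\"odinger maps from $\R^2$ to $\Sph$ are unique in
$C_tL^\infty_x\cap L^\infty_t(\dot H^1_x\cap\dot H^2_x)$, by comparing the
gradients of two solutions through parallel transport. We give an elementary
proof of about a page. The point is that the gradients need not be compared at
all: two solutions satisfy
$\frac{d}{dt}\int|u-v|^2\le\int|\nabla u|\,|\nabla v|\,|u-v|^2$,
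and Yudovich's argument applies directly to this inequality. The proof requires
only $\nabla u,\nabla v\in L^2_tH^1_x$.
\end{abstract}

\section{Introduction}

Let $I\subset\R$ be an interval containing $0$, and let $\Sph$ be the unit sphere
of $\R^3$. We consider the Schr\"odinger map equation
\begin{equation}\label{eq:SM}
\partial_tu=u\times\Delta u,\qquad u:I\times\R^2\to\Sph .
\end{equation}
A \emph{solution} satisfies the equation in the sense of distributions and is
continuous on $I$ with values in the space of distributions, so that $u(0)$ is
defined. We write $\|\cdot\|_p$ for the $L^p$ norm in $x$, and set
$|\nabla u|^2=\sum_j|\partial_ju|^2$ and
$\|f\|_{H^1}^2=\|f\|_2^2+\|\nabla f\|_2^2$. For functions of time, ``loc'' and
``locally'' refer to compact subintervals of $I$.

\begin{theorem}\label{thm:main}
Let $u,v$ be solutions of \eqref{eq:SM} with
$\nabla u,\nabla v\in L^2_\loc(I;H^1(\R^2))$. If $u(0)=v(0)$, then $u(t)=v(t)$
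for all $t\in I$.

In particular, solutions are unique in
$C(I;L^\infty(\R^2))\cap L^\infty(I;\dot H^1(\R^2)\cap\dot H^2(\R^2))$.
\end{theorem}

The second statement is the main theorem of Shimizu \cite[Theorem 1.1]{Sh}. It is
a special case of the first, since $u\in L^\infty(I;\dot H^1\cap\dot H^2)$ means
that $\nabla u\in L^\infty(I;H^1)$.

\paragraph{Previous results.}
For sufficiently smooth solutions, uniqueness follows from an energy estimate for
$u-v$ in $H^1$; see for instance Ionescu and Kenig \cite[Section 2]{IK} or Ma,
Zhao and Wang \cite{MZW}. McGahagan \cite{McG} lowered the required regularity by
transporting $\nabla u$ along the geodesic from $u$ to $v$ before subtracting
$\nabla v$. In the plane this gives uniqueness in
$C_tL^\infty\cap L^\infty_t(\dot H^1\cap\dot H^{2+\varepsilon})$ for
$\varepsilon>0$; see \cite[Remark 1.1(a)]{Sh}. Song and Wang \cite{SW} developed a
more intrinsic version of the method on complete manifolds. Shimizu \cite{Sh}
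reached $\varepsilon=0$ by refining McGahagan's estimates and combining them with
Yudovich's argument \cite{Yu}. His is the only earlier proof of the endpoint result
that we know of.

Some related results are of a different kind. Kato \cite{Ka} and Kato and Koch
\cite{KK} prove uniqueness for the gauge-transformed (``modified'') equation, which
does not directly give uniqueness for \eqref{eq:SM}; see
\cite[Remark 1.1(d)]{Sh}. Tu and Zhou \cite{TZ} construct rougher solutions on
tori, which are unique as limits of smooth solutions. On the circle, Jerrard and
Smets \cite{JS} use the binormal flow to bound the $L^2$ distance, modulo
translations, between an $H^3$ solution and an $H^{1/2}$ solution.

\paragraph{What is new.}
The usual estimate bounds $\frac{d}{dt}\|u-v\|_2^2$ by $C\|u-v\|_{H^1}^2$; see
\cite{MZW} and \cite[Proposition 2.1]{Sh}. One is then forced to estimate the
difference of the gradients, and that is where the work lies. We observe that this
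loss of a derivative is only apparent:
\begin{equation}\label{eq:key}
\Bigl|\frac{d}{dt}\int|u-v|^2\,dx\Bigr|
\le\int|\nabla u|\,|\nabla v|\,|u-v|^2\,dx .
\end{equation}
One integration by parts expresses the time derivative through the triple products
$(u-v)\cdot(\partial_ju\times\partial_jv)$. When $u$ is close to $v$, the three
vectors lie almost in one tangent plane of the sphere, and this supplies a second
factor of $|u-v|$.

To our knowledge, inequality \eqref{eq:key} and the resulting proof are new. The
proof dispenses with the geodesic interpolation, the parallel transport of
distributions, the differentiated equation, the curvature commutators and the
frequency regularization used in \cite{Sh}. It also weakens $L^\infty_t$ to
$L^2_t$, and never uses that $u$ and $v$ are uniformly close. The last step is
Yudovich's classical argument. The idea of using it for this problem comes from
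\cite{Sh}, where the suggestion is credited to M.~Hayashi.

Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:more} records
two by-products.

\section{Proof of the theorem}\label{sec:proof}

\begin{lemma}\label{lem:triple}
If $u,v\in\Sph$ and $a,b\in\R^3$ satisfy $a\cdot u=b\cdot v=0$, then
\[
|(u-v)\cdot(a\times b)|\le\tfrac12|u-v|^2\,|a|\,|b| .
\]
\end{lemma}

\begin{proof}
After a rotation, $u=(c,s,0)$ and $v=(c,-s,0)$ with $c^2+s^2=1$. Then
$a=(-s\alpha_1,c\alpha_1,\alpha_2)$ and $b=(s\beta_1,c\beta_1,\beta_2)$, where
$\alpha_1^2+\alpha_2^2=|a|^2$ and $\beta_1^2+\beta_2^2=|b|^2$. Since
$u-v=(0,2s,0)$,
\[
(u-v)\cdot(a\times b)=2s^2(\alpha_2\beta_1+\alpha_1\beta_2)
=\tfrac12|u-v|^2(\alpha_2\beta_1+\alpha_1\beta_2).
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop:key}
Let $u,v$ be solutions with $\nabla u,\nabla v\in L^2_\loc(I;H^1)$ and
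$u(0)-v(0)\in L^2$. Then $\|u(t)-v(t)\|_2^2$ is finite and locally absolutely
continuous on $I$, and \eqref{eq:key} holds for almost every $t$.
\end{proposition}

\begin{proof}
Put $q=u-v$. By \eqref{eq:SM},
\begin{equation}\label{eq:q}
\partial_tq=u\times\Delta u-v\times\Delta v
=\sum_j\partial_j\bigl(u\times\partial_ju-v\times\partial_jv\bigr).
\end{equation}
The middle expression lies in $L^2_\loc(I;L^2)$, and $q(0)\in L^2$. Hence
$q(t)=q(0)+\int_0^t\partial_tq$ belongs to $L^2$, and $\|q\|_2^2$ is locally
absolutely continuous with derivative $2\int q\cdot\partial_tq\,dx$. For almost
every $t$ we have $q\in H^1$ and $u\times\partial_ju,\ v\times\partial_jv\in L^2$,
so we may integrate by parts:
\begin{equation}\label{eq:identity}
\begin{aligned}
\frac{d}{dt}\|q\|_2^2
&=-2\sum_j\int(\partial_ju-\partial_jv)\cdot
   (u\times\partial_ju-v\times\partial_jv)\,dx\\
&=2\sum_j\int\bigl[\partial_jv\cdot(u\times\partial_ju)
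   +\partial_ju\cdot(v\times\partial_jv)\bigr]\,dx\\
&=2\sum_j\int(u-v)\cdot(\partial_ju\times\partial_jv)\,dx .
\end{aligned}
\end{equation}
Since $|u|=|v|=1$, we have $\partial_ju\cdot u=\partial_jv\cdot v=0$ almost
everywhere. Lemma~\ref{lem:triple} and
$\sum_j|\partial_ju||\partial_jv|\le|\nabla u||\nabla v|$ now give \eqref{eq:key}.
\end{proof}

We also need a classical form of the Sobolev inequality (see e.g.\ \cite{Og}):
\begin{equation}\label{eq:sob}
\|f\|_{2p}\le\sqrt p\,\|f\|_{H^1(\R^2)},\qquad 2\le p<\infty .
\end{equation}
For completeness, here is its proof. Let
$\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$ and
$\omega=(1+4\pi^2|\xi|^2)^{1/2}$, and let a prime denote the conjugate exponent.
The Hausdorff--Young and H\"older inequalities give
\[
\|f\|_{2p}^2\le\|\hat f\|_{(2p)'}^2
\le\|\omega^{-1}\|_{2p'}^2\,\|\omega\hat f\|_2^2
=\Bigl(\frac{p-1}{4\pi}\Bigr)^{1/p'}\|f\|_{H^1}^2\le p\,\|f\|_{H^1}^2 .
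\]
For vector-valued $f$, use $\|f\|_{2p}^2\le\sum_i\|f_i\|_{2p}^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
w=\tfrac14|u-v|^2,\qquad y(t)=\int w\,dx,\qquad
m(t)=\|\nabla u(t)\|_{H^1}\|\nabla v(t)\|_{H^1}.
\]
Then $m\in L^1_\loc(I)$. Let $p\ge2$. Since $0\le w\le1$, we have
$\|w\|_{p'}\le y^{1-1/p}$. By Proposition~\ref{prop:key}, H\"older's inequality
and \eqref{eq:sob},
\[
\Bigl|\frac{dy}{dt}\Bigr|
\le\|\nabla u\|_{2p}\|\nabla v\|_{2p}\|w\|_{p'}\le p\,m\,y^{1-1/p}
\qquad\text{for a.e. }t .
\]
Thus $\bigl|\frac{d}{dt}(y+\varepsilon)^{1/p}\bigr|\le m$ for every
$\varepsilon>0$. Integrating and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:yud}
y(t)^{1/p}\le y(s)^{1/p}+\Bigl|\int_s^tm\Bigr|,\qquad s,t\in I .
\end{equation}
If $y(s)=0$ and $|\int_s^tm|\le\frac12$, then $y(t)\le2^{-p}$ for all $p\ge2$, so
$y(t)=0$. We have $y(0)=0$, and every $t\in I$ is reached from $0$ in finitely many
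such steps. Hence $y\equiv0$.
\end{proof}

\section{Two by-products}\label{sec:more}

The derivation of \eqref{eq:yud} used only that $u(0)-v(0)\in L^2$. It therefore
gives H\"older dependence on the data.

\begin{corollary}
Let $u,v$ be as in Proposition~\ref{prop:key}, and let $y$ and $m$ be as above. Let
$t\in I$, let $n\ge1$ be an integer with $|\int_0^tm|\le n/4$, and put
$\theta=2^{-n}$. If $y(0)^\theta\le\frac14$, then $y(t)\le y(0)^\theta$.
\end{corollary}

\begin{proof}
Choose times $0=t_0,t_1,\dots,t_n=t$ with $|\int_{t_k}^{t_{k+1}}m|\le\frac14$. If
$0<y(t_k)\le\frac1{16}$, write $y(t_k)=4^{-p}$ with $p\ge2$. Then \eqref{eq:yud}
gives $y(t_{k+1})\le2^{-p}=y(t_k)^{1/2}$. If $y(t_k)=0$, then $y(t_{k+1})=0$ as
before. By hypothesis $y(0)^{2^{-k}}\le\frac1{16}$ for $k<n$, so induction gives
$y(t_k)\le y(0)^{2^{-k}}$ for all $k\le n$.
\end{proof}

Inequality \eqref{eq:key} itself needs neither two dimensions nor second
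derivatives.

\begin{proposition}
Let $d\ge1$, and let $u,v:I\times\R^d\to\Sph$ be solutions of the equation in
divergence form, $\partial_tu=\sum_j\partial_j(u\times\partial_ju)$. Suppose that
$\nabla u,\nabla v\in L^2_\loc(I;L^2)$ and $u(0)-v(0)\in L^2$. Then the conclusions
of Proposition~\ref{prop:key} hold. If moreover
$\|\nabla u\|_\infty\|\nabla v\|_\infty\in L^1_\loc(I)$, then
\[
\|u(t)-v(t)\|_2\le\|u(0)-v(0)\|_2\,
\exp\Bigl(\frac12\Bigl|\int_0^t\|\nabla u\|_\infty\|\nabla v\|_\infty\,ds\Bigr|\Bigr).
\]
\end{proposition}

\begin{proof}
Let $q=u-v$. The last expression in \eqref{eq:q} shows that
$\partial_tq\in L^2_\loc(I;H^{-1})$, so $q\in C(I;H^{-1})$. Splitting into low and
high frequencies gives $\|q\|_{H^1}\le C(\|q\|_{H^{-1}}+\|\nabla q\|_2)$, so
$q\in L^2_\loc(I;H^1)$. By the Lions--Magenes lemma
\cite[Chapter III, Lemma 1.2]{Te}, these properties imply that $q\in C(I;L^2)$ and
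that $\|q\|_2^2$ is locally absolutely continuous with derivative
$2\langle\partial_tq,q\rangle_{H^{-1},H^1}$. This is the first line of
\eqref{eq:identity}, and the rest of the proof of \eqref{eq:key} is unchanged. The
last assertion follows from Gronwall's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{IK} A.~D. Ionescu and C.~E. Kenig,
\emph{Low-regularity Schr\"odinger maps}, arXiv:math/0605210.

\bibitem{JS} R.~L. Jerrard and D.~Smets,
\emph{On Schr\"odinger maps from $T^1$ to $S^2$}, arXiv:1105.2736.

\bibitem{Ka} J.~Kato,
\emph{Existence and uniqueness of the solution to the modified Schr\"odinger map},
Math. Res. Lett. \textbf{12} (2005), 171--186.

\bibitem{KK} J.~Kato and H.~Koch,
\emph{Uniqueness of the modified Schr\"odinger map in $H^{3/4+\varepsilon}(\R^2)$},
arXiv:math/0508423.

\bibitem{MZW} L.~Ma, L.~Zhao and J.~Wang,
\emph{Uniqueness of Schr\"odinger flow via energy inequality}, arXiv:0810.2886.

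\bibitem{McG} H.~McGahagan,
\emph{An approximation scheme for Schr\"odinger maps},
Comm. Partial Differential Equations \textbf{32} (2007), 375--400.

\bibitem{Og} T.~Ogawa,
\emph{A proof of Trudinger's inequality and its application to nonlinear
Schr\"odinger equations}, Nonlinear Anal. \textbf{14} (1990), 765--769.

\bibitem{Sh} I.~Shimizu,
\emph{On uniqueness for Schr\"odinger maps with low regularity large data},
Differential Integral Equations \textbf{33} (2020), 207--222; arXiv:2003.00679.

\bibitem{SW} C.~Song and Y.~Wang,
\emph{Uniqueness of Schr\"odinger flow on manifolds}, arXiv:1711.02315.

\bibitem{Te} R.~Temam,
\emph{Navier--Stokes Equations: Theory and Numerical Analysis},
North-Holland, Amsterdam, 1977.

\bibitem{TZ} L.~Tu and Y.~Zhou,
\emph{Low-regularity Schr\"odinger map flow on high-dimensional periodic domains},
arXiv:2606.12926.

\bibitem{Yu} V.~I. Yudovich,
\emph{Non-stationary flows of an ideal incompressible fluid},
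Zh. Vychisl. Mat. i Mat. Fiz. \textbf{3} (1963), 1032--1066.

\end{thebibliography}
\end{document}
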